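\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\widetilde{O}}

\title{Triangle Counting in Low Degeneracy Graph Streams:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating the number $T$ of triangles in a graph whose $m$ edges arrive in arbitrary order. Bera and Seshadhri (PODS 2020) showed that, for graphs of degeneracy at most $\kappa$, six passes and space $(m\kappa/T)\cdot\poly(\log n,\eps^{-1})$ suffice for a $(1\pm\eps)$-approximation. Their proof, like the later ones, separates heavy edges from light edges and assigns triangles to the light ones.

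We give a short, self-contained proof that has no such step. We subsample the neighborhood of the lower degree endpoint of a random edge, and report a rescaled edge density. This estimator is exactly unbiased, and one application of Cauchy--Schwarz bounds its variance by $2m\kappa T$. The resulting algorithm makes four passes and stores $O(\eps^{-2}m\kappa/T)$ words. The same four passes also count cliques of any size.
\end{abstract}

\section{Introduction}\label{sec:intro}

Triangle counting has been a central problem for graph streams since the work of Bar-Yossef, Kumar, and Sivakumar~\cite{BKS02}. For a constant number of passes, its worst-case space complexity is $\min(m^{3/2}/T,\,m/\sqrt{T})$, up to logarithmic factors~\cite{MVV16,BC17}. Bera and Seshadhri~\cite{BS20} showed that one can do much better on graphs of low \emph{degeneracy} $\kappa$, such as planar graphs and many networks seen in practice. Their algorithm uses space $\tO(m\kappa/T)$.

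The bound is simple, but its known proofs are not. They sample edges, and must cope with \emph{heavy} edges, which lie in many triangles. To do so, they build a randomized test for heaviness, assign triangles to edges that pass the test, and show that few triangles are lost. They must also keep the assignment consistent and pay for the tests~\cite{BS20,ERS20,FP22,BCM26,ERV25}. This leads to the question we address.

\medskip
\emph{Can the $m\kappa/T$ bound be proved by computing the mean and variance of one estimator, without ever asking how many triangles contain an edge?}

\subsection{Our results and significance}\label{sec:result}

The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges, and $T$ triangles. Each pass presents every edge once, in an arbitrary order. A \emph{word} has $O(\log n)$ bits.

\begin{definition}
The \emph{degeneracy} of $G$ is the least $\kappa$ such that every nonempty subgraph of $G$ has a vertex of degree at most $\kappa$.
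\end{definition}

We answer the question positively, and obtain the main theorem of~\cite{BS20} in a slightly stronger form.

\begin{theorem}\label{thm:main}
For graphs of degeneracy at most $\kappa$, there is a four-pass streaming algorithm that returns a $(1\pm\eps)$-approximation to $T$ with probability greater than $2/3$. It uses $O(\eps^{-2}m\kappa/T)$ words of space in the worst case.
\end{theorem}

As in~\cite{BS20}, the number of samples is set in terms of $m$, $\kappa$, and $T$. As usual, $T$ in the space bound stands for a promised lower bound on the triangle count; Theorem~\ref{thm:formal} makes this explicit. If $m$ is not given, a preliminary pass computes it, and the total is still below the six passes of~\cite{BS20}.

Our main contribution is the proof. It has no thresholds, no heaviness test, no discarded triangles, and no Chernoff bounds. It uses only the inequalities of Cauchy--Schwarz, Markov, and Chebyshev, and every graph-theoretic fact it needs is proved in Section~\ref{sec:prelim}.

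The argument extends to cliques with little change.

\begin{theorem}\label{thm:clique}
Let $\ell\ge 3$. For graphs of degeneracy at most $\kappa$, there is a four-pass streaming algorithm that returns a $(1\pm\eps)$-approximation to the number $T_\ell$ of $\ell$-cliques with probability greater than $2/3$. It uses $O(2^\ell\eps^{-2}m\kappa^{\ell-2}/T_\ell)$ words of space.
\end{theorem}

The bound $\tO(m\kappa^{\ell-2}/T_\ell)$ was conjectured in~\cite{BS20}, and was first proved by Fichtenberger and Peng~\cite{FP22} with $5\ell$ passes. In Theorem~\ref{thm:clique}, the number of passes does not depend on $\ell$.

\subsection{Main ideas}\label{sec:ideas}

Order the vertices by degree. The standard estimator picks a random edge $\{u,v\}$, where $u$ is the lower endpoint, and samples neighbors of $u$ to look for triangles \emph{on that edge}. Its variance can be too large even for $\kappa=2$. Let $u$ and $v$ be adjacent, give them $t$ common neighbors, and attach $t$ leaves to each common neighbor. The degree order charges all $t$ triangles to the edge $\{u,v\}$. Finding this edge takes $\Theta(t^2)$ samples, while the budget $m\kappa/T$ is only $\Theta(t)$. Earlier proofs respond by charging the triangles to other edges.

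We keep the degree order, but charge each triangle to its lowest \emph{vertex}. The random edge now serves only to select $u$. If $H_u$ is the set of higher neighbors of $u$, then $u$ is selected with probability $|H_u|/m$. The triangles charged to $u$ are the edges inside $H_u$, and there are at most $\kappa|H_u|$ of them. Hence a vertex with many triangles is automatically a vertex that we are likely to select. The right quantity to report is the edge density of $H_u$, which never exceeds $\kappa$.

Storing the neighborhood of $u$ takes $O(\kappa)$ words on average, which is a factor $\kappa$ too many. So we keep $v$, and keep every other neighbor with probability $1/\kappa$. Let $A$ be the part of $H_u$ that survives. The density of $A$ is a ratio of two random variables, and such ratios are usually biased. Here the bias vanishes. Any member of $A$ could have played the role of $v$, so the probability of seeing $A$ has a factor $|A|$ that cancels the denominator. The subsampling also leaves the second moment essentially unchanged. In an orientation with out-degrees at most $\kappa$, each vertex retains at most one out-neighbor in expectation.

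\section{Related Work}\label{sec:related}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Space} & \textbf{Passes} & \textbf{Remarks} & \textbf{Source}\\
\hline
$\tO(m/\sqrt{T})$ & 2 & all graphs & \cite{MVV16}\\
$\tO(m^{3/2}/T)$ & 4 & all graphs & \cite{BC17}\\
\hline
$\tO(m\kappa/T)$ & 6 & first bound in terms of $\kappa$ & \cite{BS20}\\
$\tO(m\kappa/T)$ & 15 & $5\ell$ passes for $\ell$-cliques & \cite{FP22}\\
$\tO(m\kappa/T)$ & $O(1)$ & dependence on $\eps$ is $\eps^{-3}$ & \cite{BCM26}\\
$\tO(m\kappa/T+m/T^{2/3})$ & 9 & the given $\kappa$ may be wrong & \cite{ERV25}\\
\hline
$O(\eps^{-2}m\kappa/T)$ words & 4 & 4 passes for $\ell$-cliques & this paper\\
\hline
\end{tabular}
\caption{Multi-pass triangle counting in arbitrary order streams. The notation $\tO$ hides factors polynomial in $\log n$ and $\eps^{-1}$.}
\label{table:prior}
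\end{table}

Table~\ref{table:prior} lists the results closest to ours. The assignment method of~\cite{BS20} comes from the sublinear-time clique counting algorithm of Eden, Ron, and Seshadhri~\cite{ERS20}, which Fichtenberger and Peng~\cite{FP22} later converted to a streaming algorithm. Bishnu, Chanda, and Mishra~\cite{BCM26} improved the dependence on $\eps$ with a query algorithm that also runs on streams. Eden, Rubinfeld, and Vasilyan~\cite{ERV25} showed how to handle an unreliable bound on the arboricity, a parameter within a factor of two of the degeneracy. All of these works classify edges as heavy or light. Bera and Seshadhri also give an $\Omega(m\kappa/T)$ lower bound, which we neither use nor reprove.

Several of our ingredients are borrowed. The degree order and the bound on $\sum_{\{u,v\}\in E}\min(d_u,d_v)$ are due to Chiba and Nishizeki~\cite{CN85}. Sampling neighbors of the lower endpoint of a random edge, in number proportional to its degree, appears in~\cite{Ses15,ELRS17,BC17,AKK19}. Our four passes follow the pattern of Bera and Chakrabarti~\cite{BC17}. Looking for edges among the sampled neighbors of a sampled vertex underlies the one-pass algorithms of Kallaugher and Price~\cite{KP17} and of Jayaram and Kallaugher~\cite{JK21}.

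The cancellation in Lemma~\ref{lem:bias} is a classical device from survey sampling. Lahiri~\cite{Lah51} and Midzuno~\cite{Mid52} made ratio estimators unbiased by drawing a sample with probability proportional to its denominator. The coverage estimator of Karp, Luby, and Madras~\cite{KLM89} rests on a similar cancellation. To our knowledge, what is new here is the density estimator of Algorithm~\ref{alg:main} and its variance bound.

\section{Notations and Preliminaries}\label{sec:prelim}

We take $V=\{1,\dots,n\}$ and $1\le\kappa\le n$. A vertex $u$ has neighborhood $N(u)$ and degree $d_u$. For $W\subseteq V$, we write $m(W)$ for the number of edges with both ends in $W$. For a set $H$, a \emph{$q$-sample} of $H$ contains each element of $H$ independently with probability $q$.

Write $u\prec v$ if $d_u<d_v$, or if $d_u=d_v$ and $u<v$. Let $H_u=\{w\in N(u):u\prec w\}$. The triangles whose $\prec$-least vertex is $u$ correspond to the edges inside $H_u$, so
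\begin{equation}\label{eq:T}
\sum_{u\in V} m(H_u)=T.
\end{equation}

The degeneracy enters through an orientation of $G$. It is used only in the analysis, and is unrelated to $\prec$. Repeatedly delete a vertex of minimum degree in the remaining graph, and direct its remaining edges away from it. This orientation is acyclic, and the set $\Out(x)$ of out-neighbors of any vertex $x$ has size at most $\kappa$. Counting each edge at its tail gives, for every $W\subseteq V$,
\begin{equation}\label{eq:sparse}
m(W)=\sum_{x\in W}|\Out(x)\cap W|\le\kappa|W|.
\end{equation}

\begin{lemma}[Chiba and Nishizeki~\cite{CN85}]\label{lem:CN}
If $\{u,v\}$ is a uniform random edge, named so that $u\prec v$, then $\EE[d_u]\le 2\kappa$.
\end{lemma}
\begin{proof}
The smaller degree on an edge is at most the degree of its tail. Hence
$m\,\EE[d_u]\le\sum_x|\Out(x)|\,d_x\le\kappa\sum_x d_x=2m\kappa$.
\end{proof}

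\section{Warm-up: Storing the whole neighborhood}\label{sec:warmup}

This section is only for intuition. Pick a uniform random edge, let $u$ be its lower endpoint, and return
\[
X=m\cdot\frac{m(H_u)}{|H_u|}.
\]
Each vertex $z$ is selected with probability $|H_z|/m$, so $\EE[X]=T$ by~\eqref{eq:T}. By~\eqref{eq:sparse}, $0\le X\le m\kappa$, and so $\EE[X^2]\le m\kappa T$. It therefore suffices to average $O(\eps^{-2}m\kappa/T)$ copies.

A copy can be computed in five passes. They find, in turn, the edge, the degrees of its ends, the set $N(u)$, the degrees of the vertices in $N(u)$, and the count $m(H_u)$. By Lemma~\ref{lem:CN}, this takes $O(\kappa)$ words in expectation. For constant degeneracy, we already have the desired space bound. The next section brings the cost of a copy down to $O(1)$ words, and only doubles the bound on $\EE[X^2]$.

\section{Our Main Algorithm}\label{sec:main}

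We prove the following precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:formal}
There is a four-pass algorithm that is given $m$, $\kappa$, $\eps\in(0,1)$, and $T_0>0$, and has the following guarantee. If $G$ has degeneracy at most $\kappa$ and $T\ge T_0$, then it uses $O(\eps^{-2}m\kappa/T_0)$ words, and its output lies in $[(1-\eps)T,(1+\eps)T]$ with probability greater than $2/3$.
\end{theorem}

The algorithm averages independent copies of the estimator in Algorithm~\ref{alg:main}. Throughout, $q=1/\kappa$.

\begin{algorithm}[ht]
\caption{The density estimator}\label{alg:main}
\begin{algorithmic}[1]
\State Pass 1: Pick a uniform random edge by reservoir sampling.
\State Pass 2: Compute the degrees of its two ends. Name them $u,v$ so that $u\prec v$.
\State Pass 3: Let $S$ consist of $v$ and a $q$-sample of $N(u)\setminus\{v\}$.
\State Pass 4: Store all edges inside $S$, and compute $d_w$ for every $w\in S$.
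\State Let $A=\{w\in S: u\prec w\}$. \Comment{$v\in A$, so $A\neq\emptyset$}
\State \Return $X=\dfrac{m}{q}\cdot\dfrac{m(A)}{|A|}$.
\end{algorithmic}
\end{algorithm}

We first find the distribution of $A$. For each vertex $z$, let $B_z$ denote a $q$-sample of $H_z$. Inside an expectation over $B_z$, the empty set is understood to contribute $0$.

\begin{lemma}[Distribution of $A$]\label{lem:bias}
For every real function $f$ on nonempty sets of vertices,
\[
\EE[f(A)]=\frac{1}{mq}\sum_{z\in V}\EE\big[\,|B_z|\,f(B_z)\,\big].
\]
\end{lemma}
\begin{proof}
Fix a vertex $z$ and a nonempty set $W\subseteq H_z$. We get $u=z$ and $A=W$ exactly when two things happen. First, the random edge is one of the $|W|$ edges from $z$ to $W$. Second, Pass~3 keeps the other $|W|-1$ vertices of $W$ and drops all of $H_z\setminus W$. Thus
\[
\Pr[u=z,\ A=W]=\frac{|W|}{m}\,q^{|W|-1}(1-q)^{|H_z|-|W|}=\frac{|W|}{mq}\,\Pr[B_z=W].
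\]
Multiply by $f(W)$, and sum over $z$ and $W$.
\end{proof}

\begin{lemma}[Mean and second moment]\label{lem:moments}
$\EE[X]=T$ and $\EE[X^2]\le 2m\kappa T$.
\end{lemma}
\begin{proof}
An edge inside $H_z$ lies inside $B_z$ with probability $q^2$. By Lemma~\ref{lem:bias} and~\eqref{eq:T},
\[
\EE[X]=\frac{1}{q^2}\sum_z\EE[m(B_z)]=\sum_z m(H_z)=T.
\]
Lemma~\ref{lem:bias} also gives
\begin{equation}\label{eq:second}
\EE[X^2]=\frac{m}{q^3}\sum_z\EE\left[\frac{m(B_z)^2}{|B_z|}\right].
\end{equation}
Fix $z$. For $x\in H_z$, let $a_x=|\Out(x)\cap H_z|$ and $b_x=|\Out(x)\cap B_z|$. Then $b_x$ is binomial with parameters $a_x$ and $q$, and it is independent of the event $x\in B_z$. Since $qa_x\le q\kappa=1$,
\[
\EE[b_x^2]\le qa_x+(qa_x)^2\le 2qa_x.
\]
By~\eqref{eq:sparse}, $m(B_z)=\sum_{x\in B_z}b_x$ and $m(H_z)=\sum_{x\in H_z}a_x$. Cauchy--Schwarz now yields
\[
\EE\left[\frac{m(B_z)^2}{|B_z|}\right]\le\EE\Big[\sum_{x\in B_z}b_x^2\Big]=\sum_{x\in H_z}q\,\EE[b_x^2]\le 2q^2\,m(H_z).
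\]
Substituting into~\eqref{eq:second} and using~\eqref{eq:T}, we get $\EE[X^2]\le 2mT/q=2m\kappa T$.
\end{proof}

At all times, Algorithm~\ref{alg:main} uses $O(|S|+m(S))$ words, where $S$ is the final sample.

\begin{lemma}[Space]\label{lem:space}
$\EE[\,|S|+m(S)\,]\le 7$.
\end{lemma}
\begin{proof}
Condition on the edge $\{u,v\}$. The expected size of $S\setminus\{v\}$ is at most $qd_u$. The same bound therefore holds for the expected number of edges inside $S$ that touch $v$. Every other edge inside $S$ lies inside $N(u)\setminus\{v\}$. By~\eqref{eq:sparse}, there are at most $\kappa d_u$ such candidates, and each survives with probability $q^2$. So the conditional expectation of $|S|+m(S)$ is at most $1+2qd_u+q^2\kappa d_u=1+3d_u/\kappa$. Now apply Lemma~\ref{lem:CN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Run $k=\lceil 12m\kappa/(\eps^2T_0)\rceil$ independent copies of Algorithm~\ref{alg:main} during the same four passes, and return their average $\overline X$. Abort if the sum of $|S|+m(S)$ over the copies ever exceeds $49k$. The space is then $O(k)$ words.\footnote{This includes computing $\overline X$ exactly. It is an average of $k$ fractions whose numerators and denominators have $O(\log n)$ bits.} Since $T_0\le T\le m\kappa$ by~\eqref{eq:T} and~\eqref{eq:sparse}, we have $k=O(\eps^{-2}m\kappa/T_0)$.

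Consider the copies run to completion, with no abort rule. By Lemma~\ref{lem:moments} and Chebyshev's inequality,
\[
\Pr\big[\,|\overline X-T|>\eps T\,\big]\le\frac{2m\kappa T}{k\eps^2T^2}\le\frac16.
\]
By Lemma~\ref{lem:space} and Markov's inequality, the limit $49k$ is exceeded with probability at most $1/7$. The algorithm thus fails with probability at most $1/6+1/7<1/3$.
\end{proof}

As usual, taking the median of $O(\log(1/\delta))$ parallel runs reduces the failure probability to $\delta$.

\section{Counting Cliques}\label{sec:cliques}

Let $r=\ell-2$, and let $K(W)$ be the number of $(r+1)$-cliques inside $W$. As in~\eqref{eq:T}, $\sum_z K(H_z)=T_\ell$. We keep the four passes of Algorithm~\ref{alg:main}, and change only the returned value, to
\[
X_\ell=\frac{m}{q^{r}}\cdot\frac{K(A)}{|A|}.
\]

\begin{lemma}\label{lem:clique}
$\EE[X_\ell]=T_\ell$ and $\EE[X_\ell^2]\le 2^r m\kappa^r\,T_\ell$.
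\end{lemma}
\begin{proof}
Lemma~\ref{lem:bias} gives $\EE[X_\ell]=q^{-(r+1)}\sum_z\EE[K(B_z)]=\sum_zK(H_z)=T_\ell$, and
\begin{equation}\label{eq:secondclique}
\EE[X_\ell^2]=\frac{m}{q^{2r+1}}\sum_z\EE\left[\frac{K(B_z)^2}{|B_z|}\right].
\end{equation}
Fix $z$. For $x\in H_z$, let $\mathcal C_x$ be the family of $r$-cliques inside $\Out(x)\cap H_z$, and let $b_x$ count those that lie inside $B_z$. Again, $b_x$ is independent of the event $x\in B_z$. The orientation is acyclic, so every clique has a unique source. Hence $K(H_z)=\sum_{x\in H_z}|\mathcal C_x|$ and $K(B_z)=\sum_{x\in B_z}b_x$.

Given $C\in\mathcal C_x$, at most $\binom rj\kappa^j$ cliques $C'\in\mathcal C_x$ have $|C'\setminus C|=j$. For each of them, $\Pr[C\cup C'\subseteq B_z]=q^{r+j}$. Therefore
\[
\EE[b_x^2]\le|\mathcal C_x|\sum_{j=0}^r\binom rj\kappa^jq^{r+j}=2^rq^r|\mathcal C_x|.
\]
By Cauchy--Schwarz, $\EE[K(B_z)^2/|B_z|]\le\sum_{x\in H_z}q\,\EE[b_x^2]\le 2^rq^{r+1}K(H_z)$. Substituting into~\eqref{eq:secondclique} completes the proof.
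\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Given a lower bound $0<T_0\le T_\ell$, repeat the proof of Theorem~\ref{thm:formal} with $k=\lceil 6\cdot2^rm\kappa^r/(\eps^2T_0)\rceil$, using Lemma~\ref{lem:clique} in place of Lemma~\ref{lem:moments}. The stored data are unchanged, so Lemma~\ref{lem:space} still applies. We compute $K(A)$ by enumerating subsets of $A$ in $O(|A|)$ words, and the final scaling needs $O(\ell)$ more words. An $\ell$-clique is determined by one edge leaving its source and $r$ further out-neighbors of the source, so $T_\ell\le m\kappa^r$. Thus $2^r\le k=O(2^r\eps^{-2}m\kappa^r/T_0)$, and the total space is $O(k)$ words.
\end{proof}

\section{Future Directions}\label{sec:future}

We do not know whether four passes are needed. The second pass only identifies the lower endpoint of an edge, and it is natural to try to remove it.

\medskip
\emph{Can triangles be counted in $\tO(m\kappa/T)$ space with three passes?}
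\medskip

Our proof also uses a real feature of streams: one pass reveals all edges inside $S$, and we pay only for those that are present. In the query model, a direct simulation would test all $\binom{|S|}{2}$ pairs. So our argument does not by itself recover the query bounds of~\cite{ERS20,BCM26}. It would be interesting to find an equally short proof in that model.

\end{document}
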